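# Coupled Diffusion Attains Centralized Accuracy under Local Constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the coupled diffusion strategy of Alghunaim and Sayed for constrained multi-agent stochastic optimization. Their analysis bounds the steady-state mean-square error by $O(\mu)+O(\mu^2\eta^4)$ when the step-size $\mu$ and the penalty factor $\eta$ satisfy $\mu=O(1/\eta^2)$. Under the same assumptions, we prove linear convergence for small $\mu$ and $\mu\eta L_p<2$, where $L_p$ is the smoothness constant of the penalty, with error $O(\mu)+o(\mu^2\eta^2)$. Neither the threshold nor the exponent can be improved. We then consider quadratic penalties with $\eta$ proportional to $1/\mu$. If Lagrange multipliers exist and the squared noise is uniformly integrable, every agent approaches the *constrained* optimizer with mean-square error at most $\mu\sigma^2/(2\nu)+o(\mu)$. Here $\sigma^2$ is the aggregate noise power and $\nu$ is the strong convexity constant. With decaying step-sizes, the error matches the centralized minimax risk, including its constant. One of our examples also answers a question of Choi and Kim on decentralized projected gradient descent.

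## I. Introduction

### A. Motivation and Problem Setup

In network flow control, power system monitoring and multitask learning, an agent typically sees only a few blocks of a large parameter vector and knows only its own constraints. Following [1], split $w\in\mathbb R^M$ into blocks $w^1,\dots,w^L$. Agent $k$ depends on $w_k=\mathrm{col}\{w^\ell\}_{\ell\in\mathcal I_k}$, and the $N$ agents seek

$$
w^o=\arg\min_w\ J^{\rm glob}(w)\triangleq\sum_{k=1}^N J_k(w_k)\quad\text{s.t.}\quad w_k\in\mathbb W_k\ \text{ for all }k. \tag{1}
$$

The set $\mathbb W_k$ is given by finitely many affine equalities $h_{k,u}(w_k)=0$ and convex inequalities $g_{k,v}(w_k)\le0$.

**Assumption 1 (Aggregate cost).** Problem (1) is feasible, and $J^{\rm glob}$ is $\nu$-strongly convex.

**Assumption 2 (Individual costs).** Each $J_k$ has a Lipschitz gradient. It need not be convex.

The coupled diffusion strategy of [1] enforces the constraints through a penalty of weight $\eta$ and uses stochastic gradients with step-size $\mu$. Approximating (1) well requires a large $\eta$, but a large $\eta$ amplifies any disagreement among the agents. We determine how large $\eta$ can be and how much accuracy this amplification costs.

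### B. Contribution and Related Work

Theorem 2 of [1] bounds the steady-state mean-square distance to the penalized optimizer by $O(\mu)+O(\mu^2\eta^4)$, provided $\mu=O(1/\eta^2)$. Remark 5 there lowers the second term to $O(\mu^2\eta^2)$ when the active constraint gradients are linearly independent. It also suggests, without proof, that $\mu=O(1/\eta)$ suffices in practice. The earlier work [2] obtains $O(\mu)+O(\mu^2\eta^2)$ for a common variable and strongly convex individual costs, and [3] gives a related analysis for smoothed regularizers. Other algorithms that exploit the block structure appear in [4].

Without constraints, diffusion matches centralized performance to first order in $\mu$ [5]. Refined bounds for decentralized stochastic gradient descent appear in [6]–[8]. Their strongly convex results use convex individual costs, doubly stochastic weights, and a step-size limited by the spectral gap. Applied to the penalized costs, the network-dependent terms of [6], [7] scale as $\mu^2\eta$. They are therefore as large as the leading term once $\mu\eta$ is constant.

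With a *common* constraint set or regularizer, asymptotic efficiency or network independence is known for dual averaging [9] and normal-map methods [10]. For the projected method with a common set, [11] proves order-optimal last-iterate rates with network-dependent constants. Choi and Kim [12] prove that its noise-free version converges to within $O(\sqrt\mu)$ of the optimizer, and ask whether $O(\mu)$ holds. Projections onto agent-specific sets were studied in [13]. We know of no result giving the centralized constant for general agent-specific convex sets.

This work makes three contributions.

1. Theorem 1 uses only the assumptions of [1]. It covers $\mu\eta L_p<2$, whatever the spectral gap, and replaces $O(\mu^2\eta^4)$ by $o(\mu^2\eta^2)$.
2. Theorem 2 shows that, for quadratic penalties and constant $\mu\eta$, neither the network nor the penalty affects the first-order error bound. It assumes that multipliers exist, but needs no constraint independence, strict complementarity or second derivatives.
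3. Theorem 3 shows that the threshold, exponents and leading constants are sharp. In particular, an $O(\mu)$ bound uniform in $\eta$ is false under the assumptions of [1] alone. It also answers the question of [12] in the negative.

The centroid–disagreement decomposition comes from [1], [5]. Separating the directions pinned by active constraints from the remaining ones is familiar from centralized analyses such as [14]. Passing to a stationary limit of fast variables is the method of stochastic averaging [15].

**Notation.** Positive constants $C,c$ may change between occurrences. They may depend on the problem, the combination weights, the noise model and the margins $\underline\theta,\bar\theta$ introduced below. They do not depend on $\mu$, $\eta$ or the iteration index.

## II. Problem Formulation

Agent $k$ represents its constraints by a penalty $p_k$.

**Assumption 3 (Penalty functions).** Each $p_k$ is nonnegative and convex, vanishes exactly on $\mathbb W_k$, and has a $\delta_{p,k}$-Lipschitz gradient.

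For $\eta>0$, the penalized optimizer is

$$
w^\star=\arg\min_w\ J^{\rm glob}(w)+\eta\sum_{k=1}^Np_k(w_k). \tag{2}
$$

Each agent in the cluster $\mathcal C_\ell=\{k:\ell\in\mathcal I_k\}$ keeps its own copy of $w^\ell$. We write $w^\ell_{k,i}$ for the copy at agent $k$ at time $i$, and $w_{k,i}=\mathrm{col}\{w^\ell_{k,i}\}_{\ell\in\mathcal I_k}$.

## III. Coupled Diffusion Strategy

**Assumption 4 (Cluster weights).** Each matrix $A_\ell=[a_{\ell,sk}]_{s,k\in\mathcal C_\ell}$ is nonnegative and primitive, and its columns sum to one. The weight $a_{\ell,sk}$ vanishes unless $s$ is a neighbor of $k$ or $s=k$.

Let $r_\ell>0$ satisfy $A_\ell r_\ell=r_\ell$ and $\mathbb 1^{\sf T}r_\ell=1$, and put $\Omega_k=\mathrm{diag}\{I/r_\ell(k)\}_{\ell\in\mathcal I_k}$. From any square-integrable initialization at time $-1$, the strategy of [1] iterates

$$
\begin{aligned}
\zeta_{k,i}&=w_{k,i-1}-\mu\eta\,\Omega_k\nabla p_k(w_{k,i-1}),\\
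\psi_{k,i}&=\zeta_{k,i}-\mu\,\Omega_k\big(\nabla J_k(\zeta_{k,i})-v_{k,i}\big),\\
w^\ell_{k,i}&=\sum_{s\in\mathcal C_\ell}a_{\ell,sk}\,\psi^\ell_{s,i},\qquad \ell\in\mathcal I_k,
\end{aligned}\tag{3}
$$

where $v_{k,i}$ is the gradient noise.

## IV. Stochastic Analysis Setup

Let $\mathbb E_i$ denote expectation given the history before the noise at time $i$ is drawn.

**Assumption 5 (Gradient noise).** $\mathbb E_iv_{k,i}=0$ and $\mathbb E_i\|v_{k,i}\|^2\le\bar\alpha_k\|\zeta_{k,i}\|^2+\bar\sigma_k^2$.

Let $z_i$ stack the vectors $\zeta_{k,i}$. Fix a nonnegative Lipschitz function $\sigma(\cdot)$ that bounds the aggregate noise:

$$
\mathbb E_i\sum_{\ell=1}^L\Big\|\sum_{k\in\mathcal C_\ell}v^\ell_{k,i}\Big\|^2\le\sigma(z_i)^2. \tag{4}
$$

The choice $\sigma(z)=\sum_k(\bar\alpha_k\|z_k\|^2+\bar\sigma_k^2)^{1/2}$ is always valid. If the agents' noises are conditionally uncorrelated, one may take $\sigma(z)^2=\sum_k(\bar\alpha_k\|z_k\|^2+\bar\sigma_k^2)$.

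We measure the mean-square deviation using the worst copy of each block:

$$
\mathrm{MSD}_i(w)=\sum_{\ell=1}^L\max_{k\in\mathcal C_\ell}\mathbb E\|w^\ell_{k,i}-w^\ell\|^2.
$$

This dominates both the error of every agent and the network MSD of [1].

## V. Error Dynamics

### A. Network Recursion

Stack all local copies into $x_i\in\mathbb R^Q$, and equip $\mathbb R^Q$ with the inner product

$$
\langle x,y\rangle=\sum_\ell\sum_{k\in\mathcal C_\ell}r_\ell(k)\,(x_k^\ell)^{\sf T}y_k^\ell,\qquad |x|^2=\langle x,x\rangle.
$$

We identify $w\in\mathbb R^M$ with the consensus vector whose copies all agree with $w$, so that $|w|=\|w\|$. The orthogonal projection $\Pi$ onto consensus vectors takes the $r_\ell$-weighted average in each cluster. Write $\bar x=\Pi x$ and $\check x=x-\bar x$. By orthogonality and Minkowski's inequality,

$$
\big(\mathbb E|x_i-w|^2\big)^{1/2}\le\sqrt{\mathrm{MSD}_i(w)}\le\big(\mathbb E|\bar x_i-w|^2\big)^{1/2}+C\big(\mathbb E|\check x_i|^2\big)^{1/2}. \tag{5}
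$$

Let $W$ be the linear map performing the last step of (3). Then $W\Pi=\Pi W=\Pi$. Jensen's inequality gives $|Wx|\le|x|$, and primitivity gives $W^j\to\Pi$ geometrically.

Define $F$, $G$ and $\xi_i$ agent by agent:

$$
F(x)_k=\Omega_k\nabla J_k(x_k),\qquad G(x)_k=\Omega_k\nabla p_k(x_k),\qquad \xi_{k,i}=\Omega_kv_{k,i}.
$$

Then $\Pi F(w)=\nabla J^{\rm glob}(w)$, and the left side of (4) is $\mathbb E_i|\Pi\xi_i|^2$. Recursion (3) becomes

$$
n_i=\eta G(x_{i-1}),\qquad z_i=x_{i-1}-\mu n_i,\qquad x_i=W\big(z_i-\mu F(z_i)+\mu\xi_i\big). \tag{6}
$$

The map $G$ is the gradient of $\mathcal P(x)=\sum_kp_k(x_k)$ in the weighted inner product. Let $L_p>0$ be a Lipschitz constant of $G$, for instance $\max_{k,\ell\in\mathcal I_k}\delta_{p,k}/r_\ell(k)$. The standard inequalities for smooth convex functions [16, Thm. 2.1.5] give

$$
|G(x)-G(x')|^2\le L_p\langle G(x)-G(x'),x-x'\rangle,\qquad |G(x)|^2\le2L_p\mathcal P(x). \tag{7}
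$$

The analysis is governed by two quantities:

$$
\theta=\mu\eta L_p,\qquad \beta_\eta=1+\eta|G(w^\star)|.
$$

**Lemma 1 (Size of the penalty gradient).** *Under Assumptions 1–4, $w^\star$ is bounded in $\eta$ and $\beta_\eta^2\le C(1+\eta)$. As $\eta\to\infty$, $w^\star\to w^o$ and $\beta_\eta^2=o(\eta)$. If the feasible set has an interior point, $\beta_\eta$ is bounded.*

*Proof:* See Appendix A.

### B. Mean-Square Convergence

**Theorem 1 (Mean-square convergence).** *Let Assumptions 1–5 hold, and fix $0<\bar\theta<2$. There are $\bar\mu>0$ and $C$ such that, for all $\mu\le\bar\mu$, all $\eta$ with $\theta\le\bar\theta$, and all $i\ge0$,*

$$
\sqrt{\mathrm{MSD}_i(w^\star)}\le C\Big(1-\frac{\mu\nu}{2}\Big)^{i+1}\sqrt{\mathrm{MSD}_{-1}(w^\star)}+\sigma(w^\star)\sqrt{\frac{\mu}{2\nu}}+C\mu\sqrt{1+\eta}\;\beta_\eta. \tag{8}
$$

*Proof:* See Appendix B.

**Remark 1 (Consequences).** By Lemma 1, the steady-state MSD is $O(\mu)+o(\mu^2\eta^2)$, where $o(\cdot)$ refers to $\eta\to\infty$. Throughout the range $\mu\eta^2=O(1)$ treated in [1], it is at most $\mu\sigma(w^\star)^2/(2\nu)+o(\mu)$, with no extra hypothesis. If $\beta_\eta$ is bounded, it is $O(\mu)$ on the entire range $\theta\le\bar\theta$.

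### C. First-Order Performance

When $\theta$ is constant and $\beta_\eta$ is bounded, the last two terms of (8) have the same order. The bound thus leaves room for a network-dependent loss at first order. We rule this out under two further conditions.

**Assumption 6 (Quadratic penalties and multipliers).** The penalties are

$$
p_k=\tfrac12\sum_uh_{k,u}^2+\tfrac12\sum_v\max\{0,g_{k,v}\}^2.
$$

Moreover, $w^o$ satisfies the Karush–Kuhn–Tucker conditions. That is, $-\nabla J^{\rm glob}(w^o)$ is a linear combination of the gradients of the $h_{k,u}$ and of subgradients of the active $g_{k,v}$ at $w^o$, with nonnegative coefficients on the latter.

**Assumption 7 (Uniform integrability).** The variables $\|v_{k,i}\|^2/(1+\|\zeta_{k,i}\|^2)$ are uniformly integrable over $k$, $i$, $\mu$ and $\eta$.

Assumption 7 follows, for example, from the usual fourth-moment bound $\mathbb E_i\|v_{k,i}\|^4\le C(1+\|\zeta_{k,i}\|^4)$.

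**Theorem 2 (Centralized accuracy).** *Let Assumptions 1–7 hold, and fix $0<\underline\theta\le\bar\theta<2$.*

*(a) As $\mu\to0$, uniformly over $\underline\theta\le\theta\le\bar\theta$,*

$$
\limsup_{i\to\infty}\mathrm{MSD}_i(w^o)\le\frac{\mu\,\sigma(w^o)^2}{2\nu}+o(\mu). \tag{9}
$$

*(b) With $w^\star$ in place of $w^o$, (9) holds uniformly over $0<\theta\le\bar\theta$.*

*(c) Fix $\theta\in(0,2)$, and use $\mu_i=1/(\nu i)$ and $\eta_i=\theta/(L_p\mu_i)$ for all large $i$. Then*

$$
\limsup_{i\to\infty}\ i\cdot\mathrm{MSD}_i(w^o)\le\frac{\sigma(w^o)^2}{\nu^2}. \tag{10}
$$

*Proof:* See Appendix C.

The proof rescales the error by $1/\mu$. The disagreement and the directions pinned by the constraints then have a stationary limit. In that limit, they dissipate all the noise energy they receive. Only the aggregate noise in the remaining directions accumulates.

**Remark 2 (Local projections).** Let $L=1$, let $A_1$ be doubly stochastic, and take $p_k=\frac12\mathrm{dist}(\cdot,\mathbb W_k)^2$ and $L_p=N$. At $\theta=1$, the first step of (3) is the projection onto $\mathbb W_k$. Theorem 2 therefore covers projected diffusion with arbitrary closed convex local sets. Assumption 6 then says that $-\nabla J^{\rm glob}(w^o)$ lies in the sum of the local normal cones. This holds if the sets are polyhedral or their relative interiors intersect [17, Cor. 23.8.1].

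## VI. Examples and Lower Bounds

**Theorem 3 (Sharpness).** *In (c) and (d), $\epsilon>0$ is arbitrary, $\theta=1$ and $\mu$ is small. The problem depends on $\epsilon$ but not on $\mu$.*

*(a) On every network, some problem satisfying Assumptions 1–7 makes (3) diverge for each fixed $\theta>2$ and all small $\mu$.*

*(b) The constant in (9) is attained on every network. No method using one stochastic gradient per agent per round, even a centralized one, has a smaller worst-case constant than (10).*

*(c) Some noise-free problem with quadratic penalties satisfies Assumptions 1–5 and has $\lim_i\mathrm{MSD}_i(w^\star)\ge c\mu^\epsilon=c\mu^2\eta^{2-\epsilon}$.*

*(d) Some noise-free problem satisfies Assumptions 1–7, has a common constraint set with nonempty interior, and has $\lim_i\mathrm{MSD}_i(w^o)\ge c\mu^{1+\epsilon}$. The same lower bound holds for the decentralized projected gradient method of [12].*

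By (c), the exponent $2$ in Remark 1 cannot be lowered, and multipliers cannot be dropped from Theorem 2(b). By (d), the remainder in (9) cannot be replaced by a higher power of $\mu$. Part (d) also shows that the exponent in the $O(\sqrt\mu)$ distance bound of [12] is optimal.

### A. Quadratic Problems

*Proof of (a):* Take $J_k=\frac\nu2\sum_{\ell\in\mathcal I_k}r_\ell(k)\|w^\ell\|^2$ and $p_k=J_k/\nu$, without noise. Then $F(x)=\nu x$, $G(x)=x$ and $L_p=1$. Hence $\bar x_i=(1-\mu\nu)(1-\theta)\bar x_{i-1}$, which diverges if $\bar x_{-1}\ne0$. ∎

*Proof of (b):* Keep these costs, remove the constraints, and add i.i.d. noise of aggregate power $\sigma^2$. Then $\bar x_i=(1-\mu\nu)\bar x_{i-1}+\mu\Pi\xi_i$, so $\mathbb E|\bar x_i|^2\to\mu\sigma^2/(\nu(2-\mu\nu))$.

For the second claim, take $L=1$, $J_k=\frac{\nu}{2N}\|w-a\|^2$ with $a$ unknown, and independent Gaussian noises of covariance $\sigma^2I/(NM)$. Each gradient query is equivalent to a Gaussian observation with mean $a$ and covariance $N\sigma^2I/(\nu^2M)$. The sample mean is minimax for a Gaussian mean under squared loss [18, Ch. 5]. After $i$ rounds, the minimax risk is therefore $\sigma^2/(\nu^2i)$. ∎

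### B. Two-Agent Constrained Problems

Let $L=1$ and $N=2$, with self-weights $3/4$ and cross-weights $1/4$. Take

$$
J_k=\tfrac14\|w-a_k\|^2,\qquad p_k=\tfrac14\mathrm{dist}(w,\mathbb W_k)^2,\qquad \mu\eta=1.
$$

Then $L_p=1$, $z_k$ is the projection of $x_k$ onto $\mathbb W_k$, and the update is $x\mapsto W((1-\mu)z+\mu a)$. This is a contraction, so the iterates converge to a unique fixed point.

Both examples are invariant under exchanging the agents and reflecting the second coordinate. The fixed point inherits this symmetry. Hence $W$ halves the second coordinate and preserves the others.

*Proof of (c):* In $\mathbb R^2$, take $q\ge2$, $a_1=a_2=(1,0)$, and

$$
\mathbb W_1=\{(t,s):s\ge|t|^q\},\qquad \mathbb W_2=\{(t,s):s\le-|t|^q\}.
$$

At the fixed point, write $z_1=(t,s)$. The vector

$$
x_1-z_1=\big(\mu(1-t),\,-\tfrac{1+\mu}{2}s\big)
$$

is normal to $\mathbb W_1$ at $z_1$. It is nonzero, because $(1,0)\notin\mathbb W_1$. Therefore $s=|t|^q$ and

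$$
\mu(1-t)=\tfrac{1+\mu}{2}\phi(t),\qquad \phi(t)\triangleq q\,\mathrm{sgn}(t)|t|^{2q-1}.
$$

It follows that $t\sim(2\mu/q)^{1/(2q-1)}$.

By symmetry, $w^\star=(t^\star,0)$. If its projection onto $\mathbb W_1$ is $(\tau,|\tau|^q)$, then $t^\star=\tau+\phi(\tau)$. Optimality in (2) gives $\mu(1-t^\star)=\phi(\tau)$, so $t^\star\sim(\mu/q)^{1/(2q-1)}$.

The first coordinate of $x_1$ is $(1-\mu)t+\mu\sim t$. Thus $\|x_1-w^\star\|^2\ge c\mu^{2/(2q-1)}$, and it suffices to take $q$ large. ∎

*Proof of (d):* In $\mathbb R^3$, take $1<q\le2$, $a_{1,2}=(0,\pm1,-1)$, and

$$
\mathbb W_1=\mathbb W_2=\{(t,s,u):u\ge H(t,s)\},\qquad H(t,s)=\|(t,s)\|_q-t\ge0.
$$

Then $w^o=0$, and multipliers exist by Remark 2. At the fixed point, write $z_1=(t,s,u)$. The normal vector is

$$
x_1-z_1=\big(-\mu t,\ \tfrac\mu2-\kappa s,\ -\mu(1+u)\big),\qquad \kappa=\tfrac{1+\mu}{2}. \tag{11}
$$

Its last entry is negative. Hence $u=H(t,s)$, and some subgradient $(g_1,g_2)\in\partial H(t,s)$ satisfies

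$$
t=-(1+u)g_1,\qquad \tfrac12-\kappa s/\mu=(1+u)g_2. \tag{12}
$$

If $(t,s)=0$, then $(g_1+1,g_2)=(1,\frac12)$ would lie in the unit ball of the dual norm, which is false. So $\varrho=\|(t,s)\|_q>0$, and

$$
g_1=\mathrm{sgn}(t)(|t|/\varrho)^{q-1}-1,\qquad g_2=\mathrm{sgn}(s)(|s|/\varrho)^{q-1}.
$$

Now (12) forces $t\ge0$, $0<s<\mu$ and $g_2\le\frac12$. Consequently $s\le Ct$ and $u\le s$. The first equation of (12) gives

$$
t=(1+u)\Big[1-\big(1+(s/t)^q\big)^{-(q-1)/q}\Big]\asymp(s/t)^q.
$$

Thus $t^{q+1}\asymp s^q$, so $t\to0$ and $s/t\to0$ as $\mu\to0$. Then $g_2\to0$, and the second equation gives $s\sim\mu$. Therefore $t\asymp\mu^{q/(q+1)}$. Since $\|x_1\|\ge(1-\mu)t$, taking $q$ close to $1$ proves the claim.

The method of [12] sends $z$ to the agentwise projection of $Wz-\mu\nabla f(z)$. Take the same set and $f_k=\frac12\|w-a_k\|^2$, with $a_{1,2}=(0,\pm\frac12,-1)$. This map is also a contraction. Its fixed point has the normal vector in (11) with $\kappa=\frac12+\mu$, and the same argument applies. ∎

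## VII. Concluding Remarks

Coupled diffusion is stable for penalty factors of order $1/\mu$, up to a sharp threshold. With quadratic penalties and Lagrange multipliers, this choice gives every agent the centralized first-order error bound for the original constrained problem. We have not optimized the dependence of $\bar\mu$ and the higher-order terms on the network. The endpoint $\theta=2$, and the first-order constant for nonquadratic penalties at constant $\theta$, are not treated.

## Appendix A: Useful Bounds

*Proof of Lemma 1:* Optimality in (2) gives

$$
0\le\eta\mathcal P(w^\star)\le J^{\rm glob}(w^o)-J^{\rm glob}(w^\star).
$$

So $w^\star$ stays in a bounded sublevel set. Every limit point as $\eta\to\infty$ is feasible and optimal, and hence equals $w^o$. By (7),

$$
\eta^2|G(w^\star)|^2\le2L_p\eta\,\big(J^{\rm glob}(w^o)-J^{\rm glob}(w^\star)\big),
$$

which proves both estimates on $\beta_\eta^2$.

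If $\tilde w$ is an interior feasible point, $G$ vanishes on a ball of some radius $\varrho>0$ about $\tilde w$ in $\mathbb R^Q$. Monotonicity of $G$ and optimality of $w^\star$ then give

$$
\varrho\,\eta|G(w^\star)|\le\langle\eta G(w^\star),w^\star-\tilde w\rangle=-\langle F(w^\star),w^\star-\tilde w\rangle\le C.\qquad∎
$$

For a positive semidefinite operator $X$, write $|u|_X^2=\langle u,Xu\rangle$. Define $S$ by $|u|_S^2=\sum_{j\ge0}|W^j\check u|^2$. For some $s_0\ge1$,

$$
|\check u|^2\le|u|_S^2\le s_0|\check u|^2,\qquad |Wu|_S^2=|u|_S^2-|\check u|^2. \tag{13}
$$

Define $\gamma>0$ by $1+4\gamma=2/\bar\theta$, and put

$$
B=I+\frac{\gamma}{2s_0^2+s_0}\,S.
$$

Note that $B\Pi=\Pi$.

**Lemma 2 (Combination step).** *For all $e,d$ and all $b$ with $\Pi b=0$,*

$$
|W(e-d-b)|_B^2\le|e|_B^2-2\langle e,d\rangle+(1+2\gamma)|d|^2-c|\check e|^2+C|b|^2. \tag{14}
$$

*Proof:* Put $d'=d+b$. By (13) and Young's inequality,

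$$
|W(e-d')|_S^2\le|We|_S^2+2s_0|\check e||d'|+s_0|d'|^2\le|e|_S^2-\tfrac12|\check e|^2+(2s_0^2+s_0)|d'|^2.
$$

Together with $|W(e-d')|\le|e-d'|$, this gives

$$
|W(e-d')|_B^2\le|e|_B^2-2\langle e,d'\rangle+(1+\gamma)|d'|^2-c|\check e|^2.
$$

Since $\langle e,b\rangle=\langle\check e,b\rangle$, Young's inequality yields (14). ∎

Now fix a *reference pair* $(\hat w,\hat n)$. By this we mean that $\hat w$ is a consensus vector in a fixed bounded set, and that $b=F(\hat w)+\hat n$ satisfies $\Pi b=0$. Put $\beta=1+|\hat n|$, so that $|b|\le C\beta$.

For one iteration of (6), drop the time index from $z,n,\xi$ and define

$$
e=x_{i-1}-\hat w,\qquad e^+=x_i-\hat w,\qquad d=\mu(n-\hat n),\qquad f=F(z)-F(\hat w),
$$

$$
a=e-d-\mu b,\qquad R=|\check e|+|d|+\mu\beta,\qquad \Delta=\mu|\bar e|R+\mu R^2+\mu^2|\bar e|^2.
$$

Then $e^+=W(a-\mu f+\mu\xi)$. We assume $\mu\le1$ throughout.

**Lemma 3 (One iteration).** *For $X=B$ and for $X=\Pi$,*

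$$
\mathbb E_i|e^+|_X^2\le|Wa|_X^2-2\mu\nu|e|_X^2+\mu^2\mathbb E_i|W\xi|_X^2+C\Delta. \tag{15}
$$

*The noise terms satisfy*

$$
\mu^2\mathbb E_i|W\xi|_B^2\le C\mu^2+C\Delta,\qquad \mu^2\mathbb E_i|\Pi\xi|^2\le\mu^2\sigma(\hat w)^2+C\Delta. \tag{16}
$$

*If, in addition,*

$$
|Wa|_B^2\le|e|_B^2-cR^2+C\mu^2\beta^2, \tag{17}
$$

*then for all small $\mu$, with $\rho=1-\frac32\mu\nu$,*

$$
\mathbb E_i|e^+|_B^2\le\rho|e|_B^2-cR^2+C\mu^2\beta^2. \tag{18}
$$

*Proof:* We have $|z-\hat w-\bar e|\le R$ and $|a-\bar e|\le CR$. Compare $F(z)$ with $F(\hat w+\bar e)$ and use the strong convexity of $J^{\rm glob}$. This gives

$$
|f|\le C(|\bar e|+R),\qquad \langle\bar e,f\rangle\ge\nu|\bar e|^2-C|\bar e|R.
$$

Also $\langle W\bar e,XWf\rangle=\langle\bar e,f\rangle$. Expanding the square yields

$$
|W(a-\mu f)|_X^2\le|Wa|_X^2-2\mu\nu|\bar e|^2+C\Delta.
$$

Since $|e|_X^2\le|\bar e|^2+CR^2$ and $\mathbb E_i\xi=0$, we obtain (15).

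For (16), use $\mathbb E_i|\xi|^2\le C(1+|z|^2)$, the bound $\sigma(z)\le\sigma(\hat w)+C(|\bar e|+R)$, and $\mu\le R$.

For small $\mu$, Young's inequality gives $C\Delta\le\frac12\mu\nu|\bar e|^2+C'\mu R^2$. Substituting this, (16) and (17) into (15) proves (18). ∎

## Appendix B: Proof of Theorem 1

Use the reference pair $(w^\star,\eta G(w^\star))$, so that $\beta=\beta_\eta$. Write $\sigma=\sigma(w^\star)$, $e_i=x_i-w^\star$ and $U=\mathbb E|e_{-1}|_B^2$.

*Stability.* By (7), $|d|^2\le\theta\langle e,d\rangle$. Hence $2\langle e,d\rangle\ge(1+4\gamma)|d|^2$, and Lemma 2 gives (17). Iterating (18), with $R_j$ the value of $R$ at iteration $j$, we get

$$
\mathbb E|e_i|_B^2+c\sum_{j=0}^i\rho^{i-j}\,\mathbb ER_j^2\le\rho^{i+1}U+C\mu\beta^2. \tag{19}
$$

*Centroid.* Since $\Pi b=0$,

$$
\begin{aligned}
|Wa|_\Pi^2=|\bar e-\Pi d|^2
&\le|\bar e|^2-2\langle e,d\rangle+2|\check e||d|+|d|^2\\
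&\le|\bar e|^2-\Big(\frac2\theta-1\Big)|d|^2+2|\check e||d|
\le|\bar e|^2+\frac{\theta}{2-\theta}|\check e|^2.
\end{aligned}
$$

Set $\epsilon=\min\{\frac14,\sqrt\mu\,\beta/\sigma\}$, with $\epsilon=\frac14$ if $\sigma=0$. Since $\sigma$ is bounded, $\epsilon\ge c\sqrt\mu$. For small $\mu$, therefore, $C\Delta\le2\epsilon\mu\nu|\bar e|^2+C'\mu R^2/\epsilon$. Now (15) and (16) give

$$
\mathbb E_i|\bar e^+|^2\le\big(1-2(1-\epsilon)\mu\nu\big)|\bar e|^2+\mu^2\sigma^2+C(\theta+\mu/\epsilon)R^2.
$$

The contraction factor is at most $\rho$, and $\theta+\mu/\epsilon\le C$. Iterating and using (19),

$$
\begin{aligned}
\mathbb E|\bar e_i|^2&\le C\rho^{i+1}U+\frac{\mu\sigma^2}{2\nu(1-\epsilon)}+C(\theta+\mu/\epsilon)\mu\beta^2\\
&\le C\rho^{i+1}U+\frac{\mu\sigma^2}{2\nu}+C\mu^{3/2}\sigma\beta+C\mu^2(1+\eta)\beta^2\\
&\le C\rho^{i+1}U+\Big(\sigma\sqrt{\frac\mu{2\nu}}+C\mu\sqrt{1+\eta}\,\beta\Big)^2.
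\end{aligned}\tag{20}
$$

*Disagreement.* Write $e^+=W(e+u)$, where $u=-d-\mu b-\mu f+\mu\xi$. Since $|d|\le\theta|e|$,

$$
\mathbb E|u|^2\le C(\theta^2+\mu^2)\,\mathbb E|e|^2+C\mu^2\beta^2.
$$

By (13) and Young's inequality,

$$
|e^+|_S^2\le\Big(1-\frac1{s_0}\Big)|e+u|_S^2\le\Big(1-\frac1{2s_0}\Big)|e|_S^2+C|u|^2.
$$

Take $\bar\mu$ small enough that $\rho\ge1-1/(4s_0)$. Iterating, and bounding $\mathbb E|e|^2$ by (19), we obtain

$$
\mathbb E|\check e_i|^2\le C\rho^{i+1}U+C(\theta^2\mu+\mu^2)\beta^2\le C\rho^{i+1}U+C\mu^2(1+\eta)\beta^2. \tag{21}
$$

Since $\sqrt\rho\le1-\mu\nu/2$, inequalities (5), (20) and (21) prove (8). ∎

## Appendix C: Proof of Theorem 2

### A. Multipliers

Put $\varphi=\sqrt{2\mathcal P}$ and $F^o=F(w^o)$. The function $\varphi$ is the Euclidean norm of a vector of nonnegative convex functions, so it is convex. Also $\varphi(w^o)=0$ and $G(w^o)=0$. Define the closed convex cone

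$$
\mathcal K=\{(n,\lambda):\lambda\ge0,\ \langle n,x-w^o\rangle\le\lambda\varphi(x)\text{ for all }x\in\mathbb R^Q\}.
$$

Let $\mathcal N$ be its projection on the first component, and let

$$
\Lambda=\{n\in\mathcal N:\Pi(F^o+n)=0\}.
$$

Let $m_k$ be agent $k$'s part of the linear combination in Assumption 6, and put $\hat n_k=\Omega_km_k$. Then $\Pi(F^o+\hat n)=0$. The subgradient and Cauchy–Schwarz inequalities give

$$
\langle\hat n,x-w^o\rangle=\sum_km_k^{\sf T}(x_k-w^o_k)\le\hat\lambda\varphi(x),
$$

where $\hat\lambda$ is the Euclidean norm of the vector of coefficients. Thus $(\hat n,\hat\lambda)\in\mathcal K$ and $\hat n\in\Lambda$. We fix this pair.

For any $x$, put $n=\eta G(x)$ and $\lambda=\eta\varphi(x)$. Then

$$
|n|^2\le L_p\lambda^2,\qquad \langle n,x'-x\rangle\le\lambda\big(\varphi(x')-\varphi(x)\big)\quad\text{for all }x'. \tag{22}
$$

The first inequality is (7). The second follows from convexity and $G=\varphi\nabla\varphi$ if $\varphi(x)>0$. Otherwise $n=0$ and $\lambda=0$, and it is trivial.

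Taking $x'=w^o$ in (22) and using the definition of $\mathcal K$,

$$
\langle n-n',x-w^o\rangle\ge\lambda(\lambda-\lambda')/\eta\qquad\text{for all }(n',\lambda')\in\mathcal K. \tag{23}
$$

Inequality (22) also shows that every limit of such pairs $(n,\lambda)$, taken along points $x\to w^o$, belongs to $\mathcal K$.

**Lemma 4.** *Under Assumption 6, $\beta_\eta$ is bounded, and $\|w^\star-w^o\|^2=o(1/\eta)$ as $\eta\to\infty$.*

*Proof:* Take $x=w^\star$. For $(n',\lambda')\in\mathcal K$ with $n'\in\Lambda$, strong convexity and (23) give

$$
\nu\|w^\star-w^o\|^2\le-\langle n-n',w^\star-w^o\rangle\le\lambda(\lambda'-\lambda)/\eta.
$$

The pair $(\hat n,\hat\lambda)$ shows that $\lambda\le\hat\lambda$, so $n$ is bounded by (22). Every sequence $\eta\to\infty$ has a subsequence on which $(n,\lambda)$ converges. Its limit lies in $\mathcal K$ and has first component in $\Lambda$. Using that limit as $(n',\lambda')$ proves the second claim. ∎

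### B. Dissipation

From now on the reference pair is $(w^o,\hat n)$, and $\underline\theta\le\theta\le\bar\theta$. Define

$$
\mathcal E=\mathrm{span}\{v:\ n'+v\in\mathcal N\text{ and }n'-v\in\mathcal N\text{ for some }n'\in\Lambda\}.
$$

Since $\mathcal N$ is a cone, $\Lambda\subset\mathcal E$. Let $P$ be the orthogonal projection onto the consensus vectors orthogonal to $\mathcal E$. Then

$$
WP=PW=BP=P,\qquad PF^o=-P\hat n=0.
$$

For one iteration, put $\lambda=\eta\varphi(x_{i-1})$, $\omega=e/\mu$ and $y=(I-P)\omega$. Define the quadratic polynomial

$$
\Phi(\omega,n)=|\omega|_B^2-|W(\omega-n-F^o)|_B^2,
$$

so that $|Wa|_B^2=|e|_B^2-\mu^2\Phi(\omega,n)$.

**Lemma 5.** *There is a constant $C_0$ such that $D=\Phi(\omega,n)+C_0$ satisfies*

$$
1+\lambda^2+|n|^2+|\check\omega|^2+|y|\le CD. \tag{24}
$$

*Moreover, for every $(n',\lambda')\in\mathcal K$ with $n'\in\mathcal E$,*

$$
\Phi(\omega,n)\ge\Phi(y,n)+\frac{2L_p}{\theta}\lambda(\lambda-\lambda')-2\langle y,n-n'\rangle. \tag{25}
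$$

*Proof:* Dividing (23) by $\mu$ gives

$$
\langle n-n',\omega\rangle\ge\frac{L_p}{\theta}\lambda(\lambda-\lambda')\qquad\text{for all }(n',\lambda')\in\mathcal K. \tag{26}
$$

Put $t=\langle n-\hat n,\omega\rangle$. By (26) and (22),

$$
t\ge-C,\qquad 2t\ge(1+4\gamma)L_p\lambda^2-C\lambda,\qquad |n-\hat n|^2\le L_p\lambda^2+C\lambda+C.
$$

Lemma 2 gives

$$
\Phi(\omega,n)\ge2t-(1+2\gamma)|n-\hat n|^2+c|\check\omega|^2-C.
$$

Apply the lower bound on $2t$ to the fraction $(1+3\gamma)/(1+4\gamma)$ of the first term. This yields

$$
\Phi(\omega,n)\ge\frac{2\gamma}{1+4\gamma}\,t+\gamma L_p\lambda^2-C\lambda+c|\check\omega|^2-C.
$$

For large $C_0$, therefore, $D\ge c(1+|t|+\lambda^2+|n|^2+|\check\omega|^2)$.

To bound $y$, choose finitely many vectors $v$ from the set defining $\mathcal E$ that span $\mathcal E$. For each of them, with its associated $n'\in\Lambda$, (26) gives $\langle n-n'\mp v,\omega\rangle\ge-C$. Since $\Pi(\hat n-n')=0$,

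$$
|\langle v,\omega\rangle|\le\langle n-n',\omega\rangle+C=t+\langle\hat n-n',\check\omega\rangle+C\le CD.
$$

The range of $I-P$ is $\mathcal E+\ker\Pi$. These bounds and the bound on $\check\omega$ thus give $|y|\le CD$, proving (24).

Finally, expanding $\omega=P\omega+y$ gives $\Phi(\omega,n)=\Phi(y,n)+2\langle P\omega,n\rangle$. For $n'\in\mathcal E$,

$$
\langle P\omega,n\rangle=\langle\omega,n-n'\rangle-\langle y,n-n'\rangle.
$$

Now (26) proves (25). ∎

By (24), $R^2\le C\mu^2D$. Hence (17) and (18) hold for this reference pair. Write $e_i=x_i-w^o$ and $U_i=\mathbb E|e_i|_B^2$. Then

$$
U_i\le\big(1-\tfrac32\nu\mu_i\big)U_{i-1}-c\,\mathbb ER_i^2+C\mu_i^2. \tag{27}
$$

For a constant step-size, this implies

$$
U_i\le C\mu_i\qquad\text{for all large }i. \tag{28}
$$

For $\mu_i=1/(\nu i)$, (28) follows by induction, because $(1-\frac3{2i})\frac1{i-1}\le\frac1i-\frac1{2i^2}$. In this case the constant may depend on the initial phase of the run.

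### C. Energy Balance

Consider a window of iterations, relabeled $1,\dots,T$, with $\mu_1\ge\dots\ge\mu_T$ and constant $\theta$. Define

$$
\Gamma_j=\prod_{l=j+1}^T(1-2\nu\mu_l),\qquad Z=\sum_{j=1}^T\Gamma_j\mu_j^2,\qquad \pi_j=\Gamma_j\mu_j^2/Z.
$$

**Lemma 6.** *Take a sequence of windows, possibly from different runs, along which $\mu_1\to0$ and $\Gamma_0U_0/Z\to0$. Suppose that, with one constant $C$,*

$$
\pi_1\le\dots\le\pi_T\le C\mu_T,\qquad \max\{U_{j-1},U_j\}\le C\mu_j\quad(1\le j\le T).
$$

*Then $\limsup U_T/Z\le\sigma(w^o)^2$.*

*Proof:* Pass to a subsequence that realizes the upper limit. Draw an iteration $\tau$ with probabilities $\pi_j$, independently of the run. Unindexed variables below are evaluated at that iteration.

*Step 1: Tightness.* By (24), at each iteration,

$$
\Delta\le C\mu^2\big(\sqrt\mu\,D+|\bar e|^2/\sqrt\mu\big).
$$

Hence $\mathbb E\Delta_j\le C\mu_j^{5/2}\,\mathbb ED_j$. Iterating (15) with $X=B$ gives

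$$
0\le\frac{U_T}{Z}\le o(1)+\mathbb E|W\xi|_B^2-\mathbb E(D-C_0)+C\sqrt{\mu_1}\,\mathbb ED. \tag{29}
$$

By (7), $|z-w^o|\le|e|$. So $e$, $z-w^o$ and $f$ tend to zero in mean square, and $\mathbb E|\xi|^2\le C$. Thus (29) implies $\mathbb ED\le C$.

Put $y^+=(I-P)e^+/\mu_\tau$. It satisfies

$$
y^+=W(I-P)(y-n-F^o-f+\xi). \tag{30}
$$

By (24) and (30), the tuple $(e,z,y,y^+,n,\lambda,\xi,D)$ is tight. By the Prokhorov and Skorokhod theorems [19], a subsequence can be realized on one probability space so that it converges almost surely. Denote the limits by the subscript $\infty$. Fatou's lemma gives

$$
D_\infty,\,y_\infty\in L^1,\qquad n_\infty,\,\lambda_\infty,\,\xi_\infty\in L^2.
$$

By the observation after (23), $(n_\infty,\lambda_\infty)\in\mathcal K$ almost surely.

*Step 2: The limiting noise.* The variables $|\xi|^2$ are uniformly integrable. On $\{|z-w^o|\le1\}$ this is Assumption 7. On the complement, their expectation tends to zero by Assumption 5 and the mean-square convergence of $z$. Therefore

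$$
\mathbb E|W\xi|_B^2\to\mathbb E|W\xi_\infty|_B^2,\qquad \mathbb E|P\xi_\infty|^2\le\mathbb E|\Pi\xi_\infty|^2\le\sigma(w^o)^2. \tag{31}
$$

The pair $(y,n)$ is determined before $\xi$ is drawn. Testing Assumption 5 against bounded continuous functions of $(y,n)$ and passing to the limit gives

$$
\mathbb E[\xi_\infty\mid y_\infty,n_\infty]=0,\qquad \mathbb E\big[|\xi_\infty|^2\mid y_\infty,n_\infty\big]\le C. \tag{32}
$$

*Step 3: Stationarity.* Set $\mu_{T+1}=\mu_T$. The inequality $\pi_j\le\pi_{j+1}$ implies $\mu_{j+1}^2\ge(1-2\nu\mu_{j+1})\mu_j^2$. So $\mu_{j+1}/\mu_j\to1$ uniformly in $j$.

The laws of $\tau$ and $\tau+1$ differ by at most $2\pi_T\to0$ in total variation. Since $y_j^+=(\mu_{j+1}/\mu_j)\,y_{j+1}$, the limits $y_\infty$ and $y_\infty^+$ have the same law.

*Step 4: The limiting penalty gradient lies in $\mathcal E$.* Projecting the error recursion onto consensus vectors gives

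$$
\mathbb E\,\Pi(n+F^o)=\sum_{j=1}^T\frac{\pi_j}{\mu_j}\big(\mathbb E\bar e_{j-1}-\mathbb E\bar e_j\big)-\mathbb E\,\Pi f.
$$

The coefficients $\pi_j/\mu_j$ are nondecreasing and bounded. Summation by parts bounds the sum by $C\max_j\mathbb E|e_j|\to0$. Since $n$ is bounded in $L^2$, we get $\Pi(\mathbb En_\infty+F^o)=0$. Since $\mathcal K$ is closed and convex, $\mathbb En_\infty\in\Lambda$.

For any event $E$, put $v=\mathbb E[n_\infty\mathbb 1_E]$. As $\mathcal K$ is a closed convex cone,

$$
\mathbb En_\infty\pm v=\mathbb E\big[n_\infty(1\pm\mathbb 1_E)\big]\in\mathcal N.
$$

Thus $v\in\mathcal E$. The component of $n_\infty$ orthogonal to $\mathcal E$ has integral zero over every event, so $n_\infty\in\mathcal E$ almost surely.

*Step 5: Balance.* Inequality (25) holds simultaneously for all admissible $(n',\lambda')$. We may therefore choose $(n',\lambda')=(n_\infty,\lambda_\infty)$ at each sample point and pass to the limit:

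$$
D_\infty-C_0\ge\Phi(y_\infty,n_\infty).
$$

Since $Pn_\infty=0$, (30) becomes

$$
y_\infty^+=W(y_\infty-n_\infty-F^o)+W(I-P)\xi_\infty.
$$

Put $Y=|y_\infty|_B^2$ and $Y^+=|y_\infty^+|_B^2$. Expanding the square gives $Y^+-Y\ge V$, where

$$
V=-(D_\infty-C_0)+2\big\langle W(y_\infty-n_\infty-F^o),\,BW(I-P)\xi_\infty\big\rangle+|W(I-P)\xi_\infty|_B^2.
$$

By (32), the middle term is integrable and has mean zero. Hence $V$ is integrable.

We do not know that $Y$ is integrable, so we truncate. By Step 3, $\min\{Y^+,K\}-\min\{Y,K\}$ has mean zero for every $K$. It is bounded below by $-|V|$ and tends to $Y^+-Y$ as $K\to\infty$. Fatou's lemma gives $\mathbb EV\le0$, that is,

$$
\mathbb E(D_\infty-C_0)\ge\mathbb E|W(I-P)\xi_\infty|_B^2=\mathbb E|W\xi_\infty|_B^2-\mathbb E|P\xi_\infty|^2.
$$

Insert this, (31) and $\liminf\mathbb ED\ge\mathbb ED_\infty$ into (29). The result is

$$
\limsup U_T/Z\le\mathbb E|P\xi_\infty|^2\le\sigma(w^o)^2.\qquad∎
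$$

### D. Individual Agents

**Lemma 7.** *In the settings of Theorem 2(a) and (c), $\mathbb E|\check x_i|^2\le C\mu_i^{7/6}$ for all large $i$.*

*Proof:* The map $\mathcal T(x)=W(x-(\theta/L_p)G(x))$ is nonexpansive by (7), and it fixes $w^o$. Lemma 2 with $b=0$, together with (7), gives

$$
c|\check x|^2\le|x-w^o|_B^2-|\mathcal Tx-w^o|_B^2\le C|x-w^o|\,|x-\mathcal Tx|. \tag{33}
$$

Let $\varrho_j=(\mathbb E|x_j-\mathcal Tx_j|^2)^{1/2}$. For large $j$, (6) and (28) give $\mathbb E|x_j-\mathcal Tx_{j-1}|^2\le C\mu_j^2$. Nonexpansiveness then implies

$$
\varrho_j\le\varrho_{j-1}+C\mu_j.
$$

Also $|x_{j-1}-\mathcal Tx_{j-1}|\le2R_j$.

Consider the last $K=\lceil\mu_i^{-1/3}\rceil$ iterations up to time $i$. On these, $\mu_j\le2\mu_i$. Summing (27) and using (28) gives $\sum_j\mathbb ER_j^2\le C\mu_i$. Some $j$ in this range therefore has $\varrho_{j-1}\le C\sqrt{\mu_i/K}$. Hence

$$
\varrho_i\le C\big(\sqrt{\mu_i/K}+K\mu_i\big)\le C\mu_i^{2/3}.
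$$

Apply the Cauchy–Schwarz inequality and (28) to (33). ∎

### E. Conclusion

*Part (a).* Take any sequence $\mu\to0$ with $\theta\in[\underline\theta,\bar\theta]$. In each run, start a window after (28) holds. End it at a time $i$ late enough that $\Gamma_0\le\mu$, chosen so that $U_i\ge\limsup_jU_j-\mu^2$.

The weights $\pi_j$ increase, and $Z=\mu(1-\Gamma_0)/(2\nu)$. So Lemma 6 applies and gives

$$
\limsup_iU_i\le\frac{\mu\,\sigma(w^o)^2}{2\nu}+o(\mu).
$$

Lemma 7 and (5) yield (9). The sequence was arbitrary, so the estimate is uniform in $\theta$.

*Part (b).* It suffices to consider sequences with $\mu\to0$ and $\theta\to\theta_\infty$. If $\theta_\infty=0$, Lemma 4 shows that the last term of (8) is $o(\sqrt\mu)$. If $\theta_\infty>0$, Lemma 4 gives $\|w^\star-w^o\|=o(\sqrt\mu)$, and the claim follows from (a) and the continuity of $\sigma$.

*Part (c).* Use the windows $\lfloor\sqrt i\rfloor<j\le i$, keeping the original time indices. Then

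$$
\Gamma_j=\frac{j(j-1)}{i(i-1)},\qquad \pi_j\propto\frac{j-1}{j},\qquad Z\sim\frac1{\nu^2i}.
$$

By (28), the initial term $\Gamma_{\lfloor\sqrt i\rfloor}U_{\lfloor\sqrt i\rfloor}$ is $O(i^{-3/2})=o(Z)$. Lemmas 6 and 7 and (5) now prove (10). ∎
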